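\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_{0}^{+}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\opT}{\mathcal{T}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\res}{\mathcal{Y}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sing}{\mathrm{s}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{A necessary and sufficient condition for the asymptotic stability of the wave equation with a positive-real impedance boundary condition}
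\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines all the positive-real impedances for which the wave equation on a bounded Lipschitz domain is asymptotically stable in some energy space. The impedance may act on only a part of the boundary, and no structure or regularity is assumed for it. Three conditions are together necessary and sufficient: Szeg\H{o}'s condition on the real part of the impedance, the absence of undamped modes, and a small-divisor condition involving the Dirichlet-to-Neumann spectrum. When the first one fails, as it does for a Gaussian kernel, a solution that starts with the wall at rest keeps its total energy in every energy space. A conjecture of Monteghetti, Haine and Matignon (Math. Control Relat. Fields, 9 (2019)) is therefore false, even for entire impedances with a strictly positive real part. When Szeg\H{o}'s condition holds and neither the impedance nor the admittance has a pole at the origin, stability holds on almost every dilation of the domain, and on every domain if the wall absorbs at all nonzero frequencies.
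\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior of waves in a cavity whose wall is described by an impedance boundary condition (IBC), that is, by a time convolution $p=z\star\uu\cdot\nn$ between the pressure and the normal velocity. The wall produces no energy exactly when the Laplace transform $\hat z$ of the kernel is positive-real. Since the wall has a memory, it stores energy. The stability question is whether the energy of the cavity and the energy stored in the wall both tend to zero.

This question has been answered one class of kernels at a time. Walls without memory are treated in \cite{chen,lagnese}, delays in \cite{nicaisepignotti}, and kernels given by measures in \cite{cornilleau}. For integrable completely monotone kernels, asymptotic stability is proven in \cite{desch} and decay rates are obtained in \cite{stahn}. Fractional kernels are handled through their diffusive realization in \cite{matignonprieur}. See \cite{bomisso} for recent decay estimates with completely monotone memory and a bounded observation operator.

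A second line of work starts from a given state-space model of the wall and studies the interconnection of two passive systems \cite{paunonen,nps}. It provides sufficient conditions for stability, as well as decay rates, from information on the resolvents and transfer functions of the two subsystems along the imaginary axis. It does not say which impedances admit a model with the required properties.

The closest work is that of Monteghetti, Haine and Matignon \cite{mhm}. They prove asymptotic stability on Lipschitz domains for sums of a delay, a derivative and two diffusive terms, by applying the theorem of Arendt--Batty and Lyubich--V\~u \cite{arendtbatty,lyubichvu} to an explicit realization of each term. They conjecture that every positive-real impedance with no isolated singularity on $i\R$ gives an asymptotically stable problem in a suitable energy space. They also leave open two concrete families of kernels, and the case where the IBC holds on only a part of the boundary. To our knowledge, the conjecture has not been addressed since.

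The aim of the present paper is to replace sufficient conditions by a characterization that is valid for every positive-real impedance and for mixed boundary conditions (Theorem~\ref{thm:main}). Purely reactive walls such as $\hat z(s)=s$ are obvious exceptions to the conjecture, but excluding them does not repair it. We show that there is no asymptotically stable energy space, on any domain, unless
\[
\int_{\R}\frac{\log\Re\hat z(i\omega)}{1+\omega^{2}}\,\dd\omega>-\infty .
\]
This rules out the kernel $z(t)=e^{-t^{2}}$, although its Laplace transform is entire and has a positive real part on the whole imaginary axis. Apart from poles at the origin, this is the only obstruction for almost every size of the cavity (Corollary~\ref{cor:generic}). On a prescribed cavity, two resonance conditions have to be added.

The theorem of \cite{arendtbatty,lyubichvu} needs a countable spectrum on $i\R$, which cannot be expected in this generality. We work with spectral measures instead, and borrow several known ideas. The conservative extension of a system with memory is developed in \cite{figotinschenker}. The role of the logarithmic integral goes back to Szeg\H{o} and Krein in prediction theory \cite{dymmckean}, and to Arov for stable passive realizations \cite{arov,akp}. Our model of the wall is the usual shift realization \cite{nagyfoias,bksz}. Singular measures are detected with Poltoratski's formula \cite{poltoratski,psz}, and the generic statement is proven by spectral averaging in the manner of \cite{simonwolff}. The new difficulty is that the coupling has infinite rank, with resonant impedances that accumulate at $0$. It is overcome in Lemma~\ref{lem:boundary} and Proposition~\ref{prop:singular}.

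The plan is the following. Section~\ref{sec:model} sets up the model, states the results and proves estimates for the Helmholtz operator. Section~\ref{sec:measures} analyzes the spectral measures. The necessity of our conditions is proven in Section~\ref{sec:necessity} and their sufficiency in Section~\ref{sec:sufficiency}. Section~\ref{sec:applications} contains the proofs of the corollaries and the examples. The classical results that we use are listed in Appendix~\ref{app}.

\subsection*{Notation}

Hilbert spaces are complex and scalar products are linear in the first argument. The subscript on a norm or a scalar product is dropped when the space is clear; for functions on $\Omega$, the default is $L^{2}(\Omega)$. The antidual of $V$ is $V^{*}$, with bracket $\langle\cdot,\cdot\rangle$. We set $\Cp\coloneqq\{\Re s>0\}$. For a function on $\Cp$, the value at $i\omega$ means the limit along $s=\eps+i\omega$, $\eps\downarrow0$. The Hardy space $\mathbb{H}^{2}(Y)$ of $Y$-valued functions on $\Cp$ has the squared norm $\frac{1}{2\pi}\int\|\cdot(i\omega)\|_{Y}^{2}\,\dd\omega$. A function on $\R$ is \emph{Poisson integrable} if it is integrable against $\dd\omega/(1+\omega^{2})$. The Lebesgue measure of $J\subset\R$ is $|J|$, and the singular part of a measure $\nu$ is $\nu^{\sing}$. The constants $c,C>0$ may change from line to line.

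\section{Model, main results, and preliminary estimates}\label{sec:model}

Let $\Omega\subset\R^{d}$, $d\geq1$, be a bounded connected open set with a Lipschitz boundary. Split $\partial\Omega$ into three disjoint measurable sets $\Gamma$, $\Gamma_{D}$, $\Gamma_{N}$, where $\Gamma$ is nonempty and open in $\partial\Omega$. We study
\begin{equation}\label{eq:problem}
\begin{gathered}
\partial_{t}\uu+\nabla p=0,\qquad\partial_{t}p+\Div\uu=0\quad\text{in }\Omega,\\
p=z\star\uu\cdot\nn\ \text{ on }\Gamma,\qquad p=0\ \text{ on }\Gamma_{D},\qquad\uu\cdot\nn=0\ \text{ on }\Gamma_{N}.
\end{gathered}
\end{equation}
The case considered in \cite{mhm} is $\Gamma=\partial\Omega$. Throughout, $\hat z\not\equiv0$ is positive-real: it is analytic on $\Cp$, real on $(0,\infty)$, and $\Re\hat z\geq0$. Then $\Re\hat z>0$ on $\Cp$. The admittance and the reflection coefficient,
\[
\hat y\coloneqq\frac{1}{\hat z},\qquad\beta\coloneqq\frac{\hat z-1}{\hat z+1},
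\]
satisfy $\Re\hat y>0$ and $|\beta|<1$ on $\Cp$.

\subsection{What is an energy space?}

Define
\[
U\coloneqq L^{2}(\Gamma),\quad V\coloneqq\{p\in H^{1}(\Omega)\mid p=0\text{ a.e. on }\Gamma_{D}\},\quad H_{0}\coloneqq\nabla V\times L^{2}(\Omega).
\]
The space $V$ has the $H^{1}$ norm, and $H_{0}$ is a Hilbert space for the $L^{2}$ norm, whose square is the \emph{acoustic energy}. The trace $\gamma:V\to U$ is compact, and its range is dense because $\Gamma$ is open.

Let $\dom(A)$ be the set of $x=(\uu,p)\in H_{0}$ such that $p\in V$, $\Div\uu\in L^{2}(\Omega)$, and there is $u_{n}\in U$ (necessarily unique) with
\[
\forall\psi\in V,\quad(\uu,\nabla\psi)+(\Div\uu,\psi)=(u_{n},\gamma\psi)_{U}.
\]
For such an $x$, set
\[
Ax\coloneqq(-\nabla p,-\Div\uu),\qquad a\coloneqq\frac{\gamma p+u_{n}}{\sqrt2},\qquad b\coloneqq\frac{\gamma p-u_{n}}{\sqrt2}.
\]
We call $a$ and $b$ the incident and reflected waves of $x$. For $x,x'\in\dom(A)$, the definition of $u_{n}$ gives
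\begin{equation}\label{eq:green}
(Ax,x')+(x,Ax')=(b,b')_{U}-(a,a')_{U}.
\end{equation}

For $s\neq0$ and $y\in\C$, the Helmholtz operator $L(s,y):V\to V^{*}$ is
\[
\langle L(s,y)p,\psi\rangle\coloneqq(\nabla p,\nabla\psi)+s^{2}(p,\psi)+sy(\gamma p,\gamma\psi)_{U}.
\]
Let $F=(\ff,g)\in H_{0}$ and $h\in U$. A pair $x=(\uu,p)$ belongs to $\dom(A)$ and satisfies $(s-A)x=F$, $u_{n}=y\gamma p+h$ if and only if $p\in V$, $s\uu=\ff-\nabla p$, and
\begin{equation}\label{eq:weak}
\forall\psi\in V,\quad\langle L(s,y)p,\psi\rangle=(\ff,\nabla\psi)+s(g,\psi)-s(h,\gamma\psi)_{U}.
\end{equation}
If $s\in\Cp$ and $\Re y\geq0$, then $\overline{s}L(s,y)$ is coercive, so that \eqref{eq:weak} has a unique solution.

We denote by $\hat W(s)F=(\hat{\uu},\hat p)$ the solution for $y=\hat y(s)$ and $h=0$, and by $\hat a,\hat b$ its incident and reflected waves, so that $\hat b=\beta(s)\hat a$. This is the Laplace transform of \eqref{eq:problem} with initial data $F$ and a wall initially at rest. We write
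\[
c_{F,G}(s)\coloneqq(\hat W(s)F,G),\qquad c_{F}\coloneqq c_{F,F}.
\]
From \eqref{eq:green},
\begin{equation}\label{eq:energy}
\Re c_{F}(s)-\Re s\,\|\hat W(s)F\|^{2}=\Re\hat y(s)\,\|\gamma\hat p\|^{2}=\tfrac12(1-|\beta(s)|^{2})\|\hat a\|^{2}.
\end{equation}

\begin{lem}\label{lem:dilation}
There is a self-adjoint operator $\Lambda$ on a Hilbert space containing $H_{0}$ such that $\hat W(s)=P(s-i\Lambda)^{-1}|_{H_{0}}$ on $\Cp$, where $P$ is the orthogonal projection onto $H_{0}$.
\end{lem}

\begin{proof}
The function $\hat W$ is analytic, and \eqref{eq:energy} gives $\Re c_{F}\geq0$ and $\Re s\,\|\hat W(s)\|\leq1$. Hence, as $s\to+\infty$, $\hat W(s)F\to0$ in $L^{2}$ and $s\hat W(s)F-F=A\hat W(s)F\to0$ in the sense of distributions. Being bounded, $s\hat W(s)F$ converges weakly to $F$. Theorem~\ref{thm:naimark} applies.
\end{proof}

The solution of \eqref{eq:problem} with a wall initially at rest is thus $W(t)F\coloneqq Pe^{it\Lambda}F$.

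\begin{defn}[Energy space]\label{def:energy}
An \emph{energy space} for \eqref{eq:problem} is a Hilbert space $H$ that contains $H_{0}$ isometrically, together with a strongly continuous semigroup of contractions $\opT(t)$ on $H$, such that the orthogonal projection of $\opT(t)F$ onto $H_{0}$ is $W(t)F$ for all $F\in H_{0}$ and $t\geq0$. The problem is \emph{asymptotically stable} in $H$ if $\opT(t)\to0$ strongly as $t\to\infty$.
\end{defn}

\begin{rem}
The expression ``suitable energy space'' is not defined in \cite{mhm}. Definition~\ref{def:energy} retains only what the framework of \cite[\S~2.2]{mhm} needs: the norm extends the acoustic energy and does not increase in time, and the acoustic component solves \eqref{eq:problem}. All the spaces constructed there are of this type. Energy spaces always exist by Lemma~\ref{lem:dilation}. The weaker requirement that the acoustic energy alone should decay is addressed in Theorem~\ref{thm:main}(iii).
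\end{rem}

\subsection{Main results}

For $\omega\in\R\setminus\{0\}$, the set of \emph{resonant admittances} is
\[
\res(\omega)\coloneqq\{y\in\C\mid L(i\omega,y)\text{ is not injective}\}.
\]
In other words, $y\in\res(\omega)$ when $-i\omega y$ is an eigenvalue of the Dirichlet-to-Neumann map on $\Gamma$ at the frequency $\omega$. This set depends only on the geometry. We define, for a.e. $\omega$,
\[
\delta(\omega)\coloneqq\dist(\hat y(i\omega),\res(\omega))\in[0,\infty].
\]

\begin{defn}[Undamped mode]
A frequency $\omega\in\R$ is \emph{lossless} if $\beta(\eps+i\omega)=\beta_{0}+O(\eps)$ as $\eps\downarrow0$, for some $\beta_{0}$ with $|\beta_{0}|=1$. An \emph{undamped mode} at such a frequency is a nonzero $x\in\dom(A)$ with $Ax=i\omega x$ and $b=\beta_{0}a$.
\end{defn}

Our three conditions are the following.
\begin{itemize}
\item[(H1)] (Szeg\H{o}) $\displaystyle\int_{\R}\frac{\log\Re\hat z(i\omega)}{1+\omega^{2}}\,\dd\omega>-\infty$.
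\item[(H2)] (Modes) There is no undamped mode.
\item[(H3)] (Small divisors) For every compact interval $J\not\ni0$ and every $M>0$,
\[
\liminf_{\eta\downarrow0}\;\frac{1}{\eta}\,\bigl|\{\omega\in J\mid|\hat y(i\omega)|\leq M,\ \delta(\omega)<\eta\}\bigr|=0.
\]
\end{itemize}
The functions $\log|\hat z|$, $\log|1+\hat z|$ and $\log|1+\hat y|$ are Poisson integrable on $i\R$. Hence (H1) is equivalent to the Poisson integrability of any one of $\log\Re\hat z$, $\log\Re\hat y$ and $\log(1-|\beta|^{2})$.

\begin{thm}\label{thm:main}
Let $\hat z\not\equiv0$ be positive-real.
\begin{itemize}
\item[\textup{(i)}] Problem \eqref{eq:problem} is asymptotically stable in some energy space if and only if \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold. In that case it is asymptotically stable in $H_{0}\times X$ for every stable realization $X$ of the wall (Definition~\ref{def:realization}), and one can take $X=L^{2}(\Gamma;X_{0})$ with a space $X_{0}$ that depends only on $\hat z$.
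\item[\textup{(ii)}] If \textup{(H1)} fails, then in every energy space $\|\opT(t)F\|=\|F\|$ for all $F\in H_{0}$ and $t\geq0$.
\item[\textup{(iii)}] If \textup{(H2)} and \textup{(H3)} hold, then $\|W(t)F\|\to0$ for all $F\in H_{0}$, whether or not \textup{(H1)} holds. Condition \textup{(H2)} is necessary for this.
\end{itemize}
\end{thm}

The next two corollaries show that (H2) and (H3) rarely have to be checked. They involve the set of totally reflected frequencies
\[
\Sigma\coloneqq\{\omega\in\R\setminus\{0\}\mid|\beta(\eps+i\omega)|\to1\text{ as }\eps\downarrow0\}
\]
and the absence of poles at the origin, in the sense that
\begin{equation}\label{eq:Z}
\lim_{s\downarrow0}s\hat z(s)=\lim_{s\downarrow0}s\hat y(s)=0.
\end{equation}

\begin{cor}\label{cor:countable}
If $\Sigma$ is countable, then \textup{(H2)} implies \textup{(H3)}. If $\Sigma$ is empty and \eqref{eq:Z} holds, then \textup{(H2)} and \textup{(H3)} hold for every geometry, so that asymptotic stability in some energy space is equivalent to \textup{(H1)}.
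\end{cor}

\begin{cor}\label{cor:generic}
If \textup{(H1)} and \eqref{eq:Z} hold, then for a.e. $R>0$ the problem on $R\Omega$, with boundary parts $R\Gamma$, $R\Gamma_{D}$, $R\Gamma_{N}$, is asymptotically stable in the space of Theorem~\ref{thm:main}\textup{(i)}. If \textup{(H1)} or \eqref{eq:Z} fails, then the problem with $\Gamma=\partial\Omega$ is asymptotically stable in no energy space, whatever the domain.
\end{cor}

\subsection{Estimates for the Helmholtz operator}

We begin with unique continuation, using an extension by zero as in \cite[\S~2.3]{mhm}.

\begin{lem}\label{lem:uc}
Let $\omega\in\R$ and $x\in\dom(A)$. If $Ax=i\omega x$ and $a=b=0$, then $x=0$.
\end{lem}

\begin{proof}
We have $\gamma p=u_{n}=0$, hence $(\nabla p,\nabla\psi)=\omega^{2}(p,\psi)$ for all $\psi\in V$. Take a ball $\mathcal{B}$ centered on $\Gamma$ with $\overline{\mathcal{B}}\cap\partial\Omega\subset\Gamma$. The extension of $p$ by zero belongs to $H^{1}(\mathcal{B})$ and solves $\Delta p+\omega^{2}p=0$ in $\mathcal{B}$. It is therefore analytic in $\mathcal{B}$, and it vanishes on $\mathcal{B}\setminus\overline{\Omega}$. So $p=0$ in $\mathcal{B}\cap\Omega$, and then in $\Omega$ by analyticity. Finally $\Div\uu=0$, $u_{n}=0$ and $\uu\in\nabla V$ give $\|\uu\|^{2}=0$.
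\end{proof}

\begin{lem}\label{lem:resonant}
For $\omega\neq0$, we have $\res(\omega)\subset i\R$, and $L(i\omega,y)$ is invertible if $y\notin\res(\omega)$. Given a compact interval $J\not\ni0$ and $M>0$, there is $C$ such that for $\omega\in J$, $|y|\leq M$ and $y\notin\res(\omega)$,
\begin{equation}\label{eq:twosided}
\frac{1}{C\dist(y,\res(\omega))}\leq\|L(i\omega,y)^{-1}\|\leq C\Bigl(1+\frac{1}{\dist(y,\res(\omega))}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
The operator $L(i\omega,y)$ is a compact perturbation of the Riesz isomorphism, so it is invertible as soon as it is injective. If $L(i\omega,y_{0})p=0$ with $p\neq0$, then $\gamma p\neq0$ by Lemma~\ref{lem:uc}. Since $\Im\langle L(i\omega,y_{0})p,p\rangle=\omega\Re y_{0}\|\gamma p\|^{2}$, we get $y_{0}\in i\R$. The identity $L(i\omega,y)p=i\omega(y-y_{0})\gamma^{*}\gamma p$ gives the lower bound.

For the upper bound, let $L_{1}\coloneqq L(i\omega,1)$, whose inverse is bounded uniformly on $J$ by continuity. Consider the compact operator $K\coloneqq i\omega\gamma L_{1}^{-1}\gamma^{*}$ on $U$. For $h\in U$ and $p\coloneqq i\omega L_{1}^{-1}\gamma^{*}h$, the imaginary part of $\langle L_{1}p,p\rangle=i\omega(h,\gamma p)$ reads $\|Kh\|^{2}=\Re(h,Kh)$. Thus $2K-I$ is an isometry of index zero, hence unitary, and $K$ is normal.

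If $Kh=kh$ with $k\neq0$ and $h\neq0$, then $L(i\omega,1-1/k)p=0$, so that $y_{0}\coloneqq1-1/k\in\res(\omega)$. Moreover,
\[
\frac{1}{1+(y-1)k}=1+\frac{1-y}{y-y_{0}}.
\]
By normality, $\|(I+(y-1)K)^{-1}\|\leq1+|1-y|/\dist(y,\res(\omega))$. We conclude with
\[
L(i\omega,y)^{-1}=L_{1}^{-1}-i\omega(y-1)L_{1}^{-1}\gamma^{*}(I+(y-1)K)^{-1}\gamma L_{1}^{-1}.\qedhere
\]
\end{proof}

The next lemma controls $L(s,y)^{-1}$ by finitely many of its matrix coefficients, with an explicit dependence on $s$ and $y$. The use of the trace inequality and of duality is similar to \cite[\S~3.1]{stahn}. Let $(e_{k})_{k\geq1}\subset V$ be an orthonormal basis of $L^{2}(\Omega)$ such that $(\nabla e_{k},\nabla\psi)=\kappa_{k}(e_{k},\psi)$ for all $\psi\in V$, with $\kappa_{k}$ nondecreasing.

\begin{lem}\label{lem:finite}
There are constants $C_{0},C$, depending only on the geometry, with the following property. Let $m\geq1+|s|+|sy|$ and $N\coloneqq\lceil C_{0}m^{d}\rceil$. If $L\coloneqq L(s,y)$ is invertible, then
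\begin{equation}\label{eq:finite}
\|L^{-1}\|\leq Cm^{d+2}\Bigl(1+\sum_{j,k\leq N}|(L^{-1}e_{j},e_{k})|\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $p\in V$. The trace inequality \eqref{eq:tools} yields
\[
\|p\|_{V}^{2}\leq\|Lp\|_{V^{*}}\|p\|_{V}+m^{2}\|p\|^{2}+Cm\|p\|\|p\|_{V},
\]
hence $\|p\|_{V}\leq\|Lp\|_{V^{*}}+C_{1}m\|p\|$. On the other hand,
\[
\|p\|\leq\sum_{k\leq N}|(p,e_{k})|+(1+\kappa_{N+1})^{-1/2}\|p\|_{V}.
\]
By the Weyl bound in \eqref{eq:tools}, we can fix $C_{0}$ so that $(1+\kappa_{N+1})^{1/2}\geq2C_{1}m$. Then
\begin{equation}\label{eq:apriori}
\|p\|_{V}\leq2\|Lp\|_{V^{*}}+2C_{1}m\sum_{k\leq N}|(p,e_{k})|.
\end{equation}
The same estimate holds for the adjoint $L^{*}=L(\overline{s},\overline{y})$. The function $v_{k}\coloneqq(L^{*})^{-1}e_{k}$ satisfies $(p,e_{k})=\langle Lp,v_{k}\rangle$ for all $p\in V$, and in particular $(e_{j},v_{k})=(L^{-1}e_{j},e_{k})$. Therefore
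\[
\|v_{k}\|_{V}\leq2+2C_{1}m\sum_{j\leq N}|(L^{-1}e_{j},e_{k})|.
\]
Inserting $|(p,e_{k})|\leq\|Lp\|_{V^{*}}\|v_{k}\|_{V}$ in \eqref{eq:apriori} gives \eqref{eq:finite}.
\end{proof}

\section{Spectral measures}\label{sec:measures}

Let $E$ be the spectral resolution of $\Lambda$. For $F,G\in H_{0}$, set $\nu_{F,G}\coloneqq(E(\cdot)F,G)$ and $\nu_{F}\coloneqq\nu_{F,F}$. Then $c_{F,G}$ is the Cauchy transform of $\nu_{F,G}$:
\[
c_{F,G}(s)=\int_{\R}\frac{\dd\nu_{F,G}(\omega)}{s-i\omega}.
\]
The measure $\nu_{F,G}$ has total variation at most $\|F\|\|G\|$, and it is absolutely continuous with respect to $\nu_{G}$. The measure $\nu_{F}$ is positive, with mass $\|F\|^{2}$. We denote by $\rho_{F}$ the density of its absolutely continuous part, so that $\pi\rho_{F}(\omega)=\Re c_{F}(i\omega)$ a.e.

Each of our conditions corresponds to one feature of these measures: (H1) to the density, (H2) to the atoms, and (H3) to the singular continuous part. They are examined in this order.

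\begin{rem}\label{rem:complex}
Lemma~\ref{lem:dilation} and Lemma~\ref{lem:boundary} below use only that $\hat y$ is analytic with a positive real part. They therefore apply to a constant admittance $y\in\Cp$, which will be needed for Corollary~\ref{cor:generic}.
\end{rem}

\subsection{The density}

We abbreviate $c_{jk}\coloneqq c_{(0,e_{j}),(0,e_{k})}$, that is, $c_{jk}(s)=s\,(L(s,\hat y(s))^{-1}e_{j},e_{k})$.

\begin{lem}\label{lem:boundary}
For a.e. $\omega$, the operator $L(i\omega,\hat y(i\omega))$ is invertible. Moreover:
\begin{itemize}
\item[\textup{(i)}] For $F\in H_{0}$ and a.e. $\omega$, $\hat W(\eps+i\omega)F$ converges in $H_{0}$, $\hat a(\eps+i\omega)$ converges in $U$, and
\[
\pi\rho_{F}(\omega)=\Re\hat y(i\omega)\,\|\gamma\hat p(i\omega)\|^{2}.
\]
\item[\textup{(ii)}] If \textup{(H1)} fails, then $\log\rho_{F}$ is Poisson integrable for no $F\in H_{0}$.
\item[\textup{(iii)}] Given a compact interval $J\not\ni0$ and $M>0$, there are $C$ and $N$, independent of $\hat y$, such that for a.e. $\omega\in J$ with $|\hat y(i\omega)|\leq M$,
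\[
\frac{1}{\delta(\omega)}\leq C\Bigl(1+\sum_{j,k\leq N}|c_{jk}(i\omega)|\Bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
For a.e. $\omega\neq0$, the function $\hat y$ and all the $c_{jk}$ have finite limits at $i\omega$. At such a point, \eqref{eq:finite} shows that $L(s,\hat y(s))^{-1}$ stays bounded as $s=\eps+i\omega\to i\omega$. Hence $L(i\omega,\hat y(i\omega))$ is invertible and the inverses converge in norm. Passing to the limit in \eqref{eq:weak} and \eqref{eq:energy} gives (i). Claim (iii) follows from \eqref{eq:twosided} and \eqref{eq:finite}.

To prove (ii), let $\Phi(\omega)\coloneqq\sup_{j,k}(jk)^{-2}|c_{jk}(i\omega)|$. By Theorem~\ref{thm:cauchy}(i),
\[
|\{\Phi>r\}|\leq\sum_{j,k}\frac{C}{(jk)^{2}r}\leq\frac{C}{r},
\]
so that $\log(1+\Phi)$ is Poisson integrable. Let $m(\omega)\coloneqq(1+|\omega|)(1+|\hat y(i\omega)|)$, whose logarithm is also Poisson integrable. Since $\sum_{j,k\leq N}|c_{jk}|\leq N^{6}\Phi$, the estimate \eqref{eq:finite} gives
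\[
\|L(i\omega,\hat y(i\omega))^{-1}\|\leq C\,m(\omega)^{7d+2}\bigl(1+|\omega|^{-1}\Phi(\omega)\bigr).
\]
By \eqref{eq:weak}, $\log^{+}\|\gamma\hat p(i\omega)\|$ is then Poisson integrable. If (H1) fails, the Poisson integral of $\log\Re\hat y(i\omega)$ is $-\infty$, and by (i) so is that of $\log\rho_{F}$.
\end{proof}

\subsection{The atoms}

\begin{lem}\label{lem:atoms}
Let $\omega\in\R$. There is $F\in H_{0}$ with $\nu_{F}(\{\omega\})>0$ if and only if $\omega$ is lossless and carries an undamped mode.
\end{lem}

\begin{proof}
Let $s=\eps+i\omega$ with $0<\eps\leq1$. For $F\in H_{0}$, let $x_{\eps}\coloneqq\eps\hat W(s)F$, with waves $a_{\eps}$ and $b_{\eps}=\beta(s)a_{\eps}$. By the spectral theorem, $x_{\eps}\to PE(\{\omega\})F$ and $\eps c_{F}(s)\to\nu_{F}(\{\omega\})$ as $\eps\downarrow0$. The Schwarz--Pick lemma gives $1-|\beta(s)|\geq c\,\eps$, so \eqref{eq:energy} implies
\begin{equation}\label{eq:atom}
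c\,\|a_{\eps}\|^{2}\leq\frac{1-|\beta(s)|^{2}}{\eps}\,\|a_{\eps}\|^{2}\leq2\eps\,\Re c_{F}(s)\leq2\|F\|^{2}.
\end{equation}

(a) Assume $\nu_{F}(\{\omega\})>0$. Then $x\coloneqq\lim x_{\eps}$ is nonzero, and $Ax_{\eps}=sx_{\eps}-\eps F\to i\omega x$. By \eqref{eq:atom}, $a_{\eps}$ and $b_{\eps}$ converge weakly along a sequence $\eps_{n}\downarrow0$. It follows that $x\in\dom(A)$, that $Ax=i\omega x$, and that the weak limits are the waves $a,b$ of $x$. We have $\|a\|=\|b\|$ by \eqref{eq:green}, hence $a\neq0$ by Lemma~\ref{lem:uc}. Thus $\liminf\|a_{\eps_{n}}\|>0$, and \eqref{eq:atom} shows that $(1-|\beta(s)|)/\eps$ is bounded along the sequence. By the Julia--Carath\'eodory theorem, $\omega$ is lossless. In the limit, $b=\beta_{0}a$.

(b) Let $x$ be an undamped mode at $\omega$, with waves $a$ and $\beta_{0}a$, and take $F\coloneqq x$. Applying \eqref{eq:green} to $\hat W(s)x$ and $x$ gives
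\[
\|x\|^{2}-\eps c_{x}(s)=\frac{1-\beta(s)\overline{\beta_{0}}}{\eps}\,(a_{\eps},a)_{U},
\]
where the quotient is bounded. If $\nu_{x}(\{\omega\})=0$, then $\eps c_{x}(s)\to0$, and $a_{\eps}\to0$ by \eqref{eq:atom}. This forces $x=0$, a contradiction.
\end{proof}

\subsection{The singular part}

The Dirichlet eigenfunctions are the nonzero $\phi\in\ker\gamma$ such that, for some $\kappa>0$, $(\nabla\phi,\nabla\psi)=\kappa(\phi,\psi)$ for all $\psi\in\ker\gamma$. They span a dense subspace of $L^{2}(\Omega)$. Let $\Xi\subset\R$ be the closed discrete set made of $0$ and of all the numbers $\pm\sqrt{\kappa}$.

\begin{prop}\label{prop:singular}
\begin{itemize}
\item[\textup{(i)}] If every $\nu_{F}^{\sing}$ is carried by $\{0\}$, then \textup{(H3)} holds, with $\lim$ in place of $\liminf$.
\item[\textup{(ii)}] If \textup{(H3)} holds, then every $\nu_{F}^{\sing}$ is carried by $\Xi$.
\item[\textup{(iii)}] All the measures $\nu_{F}$ are absolutely continuous if and only if \textup{(H2)} and \textup{(H3)} hold.
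\end{itemize}
\end{prop}

\begin{proof}
Claim (i) follows from Lemma~\ref{lem:boundary}(iii) and Theorem~\ref{thm:cauchy}(ii) applied to the functions $c_{jk}$, $j,k\leq N$. Claim (iii) follows from (i), (ii) and Lemma~\ref{lem:atoms}, because $\Xi$ is countable. It remains to prove (ii), which is done in three steps.

The set $\mathcal{N}\coloneqq\{F\in H_{0}\mid\nu_{F}^{\sing}(\R\setminus\Xi)=0\}$ is the intersection of $H_{0}$ with the kernel of an orthogonal projection, so it is a closed subspace. Fix a compact interval $J\subset\R\setminus\Xi$. For a measurable function $q$ on $J$, put
\[
[q]\coloneqq\limsup_{r\to\infty}\;r\,|\{\omega\in J\mid|q(\omega)|>r\}|.
\]
We have $[q_{1}+q_{2}]\leq2[q_{1}]+2[q_{2}]$ and $[q_{1}q_{2}]\leq\|q_{1}\|_{\infty}[q_{2}]$, and $[q]=0$ if $q$ is bounded. Below, all functions are evaluated at $s=i\omega$, $\omega\in J$. For $F=(\ff,g)$ and $\psi\in V$,
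\[
(\hat p,\psi)=c_{F,(0,\psi)},\qquad(\nabla\hat p,\nabla\psi)=(\ff,\nabla\psi)-s\,c_{F,(\nabla\psi,0)}.
\]
Theorem~\ref{thm:cauchy}(i) therefore gives
\begin{equation}\label{eq:weaktype}
[(\hat p,\psi)]+[(\nabla\hat p,\nabla\psi)]\leq C\|F\|\|\psi\|_{V}.
\end{equation}

(a) \emph{Large admittances.} Let $F=(0,\phi)$, where $\phi$ is a Dirichlet eigenfunction with eigenvalue $\kappa$ and $\|\phi\|=1$. We claim that
\begin{equation}\label{eq:large}
\lim_{M\to\infty}\bigl[c_{F}\,\mathbf{1}_{\{|\hat y|>M\}}\bigr]=0.
\end{equation}
Define $v\in V$ by $(\psi,v)_{V}=(\nabla\psi,\nabla\phi)-\kappa(\psi,\phi)$ for all $\psi\in V$. Testing \eqref{eq:weak} with $\phi$ gives
\[
(s^{2}+\kappa)\,c_{F}=s-(\hat p,v)_{V},
\]
and $|s^{2}+\kappa|$ is bounded from below on $J$. The vector $v$ is orthogonal to $\ker\gamma$, so it lies in the closure of the range of $\gamma^{*}\gamma$, where the adjoint is now taken for the scalar product of $V$. Given $\theta>0$, there are thus $\psi,v'\in V$ with $\|v'\|_{V}\leq\theta$ and
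\[
(\hat p,v)_{V}=(\gamma\hat p,\gamma\psi)_{U}+(\hat p,v')_{V}.
\]
By \eqref{eq:weaktype}, $[(\hat p,v')_{V}]\leq C\theta$. Testing \eqref{eq:weak} with $\psi$ gives
\[
s\hat y\,(\gamma\hat p,\gamma\psi)_{U}=s(\phi,\psi)-(\nabla\hat p,\nabla\psi)-s^{2}(\hat p,\psi),
\]
so that $[\hat y\,(\gamma\hat p,\gamma\psi)_{U}]\leq C\|\psi\|_{V}$, again by \eqref{eq:weaktype}. Consequently
\[
\bigl[c_{F}\,\mathbf{1}_{\{|\hat y|>M\}}\bigr]\leq C\Bigl(\theta+\frac{\|\psi\|_{V}}{M}\Bigr),
\]
with $C$ independent of $\theta$ and $M$. Letting $M\to\infty$ and then $\theta\to0$ proves \eqref{eq:large}.

(b) \emph{Bounded admittances.} On the set $\{\omega\in J\mid|\hat y|\leq M\}$, the estimate \eqref{eq:twosided} gives $|c_{F}|\leq C_{M}(1+1/\delta)$. Hence (H3) implies
\[
\liminf_{r\to\infty}\;r\,|\{\omega\in J\mid|\hat y|\leq M,\ |c_{F}|>r\}|=0
\]
for every $M$. Together with \eqref{eq:large}, this yields $\liminf_{r\to\infty}r\,|\{\omega\in J\mid|c_{F}|>r\}|=0$. By Theorem~\ref{thm:cauchy}(iii), $\nu_{F}^{\sing}$ vanishes on the interior of $J$. As $J$ is arbitrary, $(0,\phi)\in\mathcal{N}$. By density, $\{0\}\times L^{2}(\Omega)\subset\mathcal{N}$.

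(c) \emph{The velocity component.} Let $F=(\nabla e_{k},0)$. From $s\hat{\uu}=\nabla e_{k}-\nabla\hat p$ we get
\[
s\,c_{F}=\kappa_{k}-\kappa_{k}\,c_{F,(0,e_{k})}.
\]
By step (b), the measure $\nu_{F,(0,e_{k})}$ has no singular part on $J$. Theorem~\ref{thm:cauchy}(ii) gives $[c_{F}]=0$, and then Theorem~\ref{thm:cauchy}(iii) gives $F\in\mathcal{N}$. The $\nabla e_{k}$ span a dense subspace of $\nabla V$, so $\mathcal{N}=H_{0}$.
\end{proof}

\subsection{Decay of the acoustic energy}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
We first check that $\hat W(1)$ is compact. Let $F_{k}\rightharpoonup0$ and $(\uu_{k},p_{k})\coloneqq\hat W(1)F_{k}$. Then $p_{k}\rightharpoonup0$ in $V$, so $p_{k}\to0$ in $L^{2}(\Omega)$ and $\gamma p_{k}\to0$ in $U$. By Poincar\'e's inequality, we can write $\uu_{k}=\nabla\psi_{k}$ with $\psi_{k}\rightharpoonup0$ in $V$. Since $\Div\uu_{k}$ is bounded in $L^{2}(\Omega)$,
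\[
\|\uu_{k}\|^{2}=\hat y(1)(\gamma p_{k},\gamma\psi_{k})_{U}-(\Div\uu_{k},\psi_{k})\to0.
\]
It follows that $P(1+\Lambda^{2})^{-1}|_{H_{0}}=\frac12(\hat W(1)+\hat W(1)^{*})$ is compact. So are $P(1+\Lambda^{2})^{-1/2}$ and $PE([-n,n])$ for every $n$.

Assume (H2) and (H3), so that $\nu_{F}$ is absolutely continuous. By the Riemann--Lebesgue lemma, $e^{it\Lambda}F\rightharpoonup0$, hence $PE([-n,n])e^{it\Lambda}F\to0$. Thus $\limsup_{t\to\infty}\|W(t)F\|^{2}\leq\nu_{F}(\R\setminus[-n,n])$, which tends to $0$ as $n\to\infty$.

Conversely, if $W(t)F\to0$ for all $F$, then $\eps c_{F}(\eps+i\omega)\to0$ for all $F$ and $\omega$. There is then no atom, and (H2) follows from Lemma~\ref{lem:atoms}.
\end{proof}

\section{Necessity of the conditions}\label{sec:necessity}

In this section $H$ is an arbitrary energy space. Let $\opA$ be the generator of $\opT$ and $\mathcal{R}(s)\coloneqq(s-\opA)^{-1}$. By Definition~\ref{def:energy}, $(\mathcal{R}(s)F,F)=c_{F}(s)$ for $F\in H_{0}$. The following lemma expresses the dissipated energy as the norm of a function of the Hardy class.

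\begin{lem}\label{lem:output}
There is a Hilbert space $Y$ such that for every $F\in H_{0}$ there is $\hat w\in\mathbb{H}^{2}(Y)$ with
\begin{gather}
\|\hat w\|_{\mathbb{H}^{2}}^{2}=\|F\|^{2}-\lim_{t\to\infty}\|\opT(t)F\|^{2},\label{eq:lost}\\
\|\hat w(s)\|_{Y}^{2}=2\Re c_{F}(s)-2\Re s\,\|\mathcal{R}(s)F\|^{2}\qquad(s\in\Cp).\label{eq:pointwise}
\end{gather}
In particular, $\|\hat w(i\omega)\|_{Y}^{2}\leq2\pi\rho_{F}(\omega)$ a.e.
\end{lem}

\begin{proof}
The quadratic form $Z\mapsto-2\Re(\opA Z,Z)$ is nonnegative on $\dom(\opA)$. Let $Y$ be the Hilbert space obtained from it by quotient and completion, and let $\mathcal{C}:\dom(\opA)\to Y$ be the canonical map, which is bounded for the graph norm. For $Z\in\dom(\opA)$,
\[
\int_{0}^{\infty}\|\mathcal{C}\opT(t)Z\|_{Y}^{2}\,\dd t=\|Z\|^{2}-\lim_{t\to\infty}\|\opT(t)Z\|^{2}.
\]
By Plancherel's theorem, the left-hand side is the squared $\mathbb{H}^{2}$ norm of $\mathcal{C}\mathcal{R}(\cdot)Z$. The resulting identity extends to all $Z\in H$ by density, which gives \eqref{eq:lost} for $\hat w\coloneqq\mathcal{C}\mathcal{R}(\cdot)F$. Identity \eqref{eq:pointwise} follows from $\opA\mathcal{R}(s)F=s\mathcal{R}(s)F-F$.
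\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and of the necessity in \textup{(i)}]
Let $F\in H_{0}$, and suppose that $\hat w\neq0$. For some $e\in Y$, the function $(\hat w,e)_{Y}$ is a nonzero element of $\mathbb{H}^{2}(\C)$, so the logarithm of its modulus is Poisson integrable. Since $\|\hat w(i\omega)\|^{2}\leq2\pi\rho_{F}(\omega)$ and $\rho_{F}\in L^{1}(\R)$, the function $\log\rho_{F}$ is Poisson integrable. By Lemma~\ref{lem:boundary}(ii), (H1) holds. Therefore, if (H1) fails, then $\hat w=0$, and \eqref{eq:lost} shows that the nonincreasing function $\|\opT(t)F\|$ is constant. This proves (ii), and the necessity of (H1).

In every case, Lemma~\ref{lem:output} gives
\begin{equation}\label{eq:lower}
\lim_{t\to\infty}\|\opT(t)F\|^{2}\geq\|F\|^{2}-\int_{\R}\rho_{F}\,\dd\omega=\nu_{F}^{\sing}(\R).
\end{equation}
Asymptotic stability thus forces all the $\nu_{F}$ to be absolutely continuous. Conditions (H2) and (H3) follow from Proposition~\ref{prop:singular}(iii).
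\end{proof}

\section{Sufficiency of the conditions}\label{sec:sufficiency}

Section~\ref{sub:realization} defines stable realizations of the wall and builds one under (H1). Section~\ref{sub:stability} shows that, for any stable realization, \eqref{eq:lower} is an equality, and deduces the stability of the coupled system.

\subsection{Abstract realization}\label{sub:realization}

\begin{defn}[Realization]\label{def:realization}
A \emph{realization} of the wall consists of a Hilbert space $X$, a subspace $\dom_{X}\subset X\times U$, and a linear map $\dom_{X}\ni(\xi,a)\mapsto(\dot\xi,b)\in X\times U$ with the following properties.
\begin{itemize}
\item[(R1)] (Passivity) $2\Re(\dot\xi,\xi)\leq\|a\|^{2}-\|b\|^{2}$ on $\dom_{X}$.
\item[(R2)] (Transfer function) For all $s\in\Cp$, $\chi\in X$ and $a\in U$, there is $\xi$ with $(\xi,a)\in\dom_{X}$ and $s\xi-\dot\xi=\chi$. If $\chi=0$, then $b=\beta(s)a$.
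\end{itemize}
By the Lumer--Phillips theorem, the operator $\xi\mapsto\dot\xi$ obtained for $a=0$ generates a semigroup of contractions $\opT_{X}$. The realization is \emph{stable} if $\opT_{X}(t)\to0$ strongly.
\end{defn}

Stability is a property of the wall alone: its energy must vanish when no wave hits it. In (R2), passivity gives
\[
2\Re s\,\|\xi\|^{2}+\|b\|^{2}\leq\|a\|^{2}+2\Re(\chi,\xi).
\]
Hence $\xi$ is unique, and there are bounded operators such that
\begin{equation}\label{eq:BC}
\xi=\mathcal{R}_{X}(s)\chi+B(s)a,\qquad b=C_{X}(s)\chi+\beta(s)a,
\end{equation}
where $\mathcal{R}_{X}$ is the resolvent associated with $\opT_{X}$. Moreover,
\begin{equation}\label{eq:B}
2\Re s\,\|B(s)\|^{2}\leq1,\qquad B(s)=B(1)+(1-s)\mathcal{R}_{X}(s)B(1).
\end{equation}
The last identity is obtained by subtracting the equations for $B(s)a$ and $B(1)a$.

\begin{rem}\label{rem:known}
The delay, standard diffusive and extended diffusive realizations of \cite[\S\S~3--5]{mhm}, written in the variables $a$ and $b$, are stable realizations. Indeed, $a=0$ means $p=-\uu\cdot\nn$. For the delay $z_{0}+z_{\tau}e^{-\tau s}$, this closes the transport equation with a feedback of gain $|z_{\tau}|/(1+z_{0})<1$. In both diffusive cases, it makes the generator symmetric, hence self-adjoint, and injective. Theorem~\ref{thm:main}(i) therefore applies in the original state spaces of \cite{mhm}.
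\end{rem}

The construction below is classical \cite{arov,nagyfoias,bksz}. We give the short verification.

\begin{lem}\label{lem:shift}
If \textup{(H1)} holds, there is a stable realization with $X=L^{2}(\Gamma;X_{0})$, where $X_{0}$ depends only on $\hat z$.
\end{lem}

\begin{proof}
By (H1), there is a bounded analytic function $\alpha$ on $\Cp$ with $|\alpha|^{2}=1-|\beta|^{2}$ a.e. on $i\R$. Multiplication by the column $\Theta\coloneqq(\beta,\alpha)^{\intercal}$ is then an isometry from $\mathbb{H}^{2}(U)$ into $\mathbb{H}^{2}(U^{2})$. Set
\[
X\coloneqq\mathbb{H}^{2}(U^{2})\ominus\Theta\,\mathbb{H}^{2}(U)=L^{2}(\Gamma;X_{0}),\qquad X_{0}\coloneqq\mathbb{H}^{2}(\C^{2})\ominus\Theta\,\mathbb{H}^{2}(\C).
\]
Let $\dom_{X}$ be the set of $(\xi,a)\in X\times U$ for which there is $v=(b,b')\in U^{2}$ such that
\[
\dot\xi(\lambda)\coloneqq\lambda\xi(\lambda)+\Theta(\lambda)a-v\qquad(\lambda\in\Cp)
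\]
belongs to $X$. The vector $v$ is unique, since $\mathbb{H}^{2}$ contains no nonzero constant.

(a) \emph{Passivity.} The definition of $\dot\xi$ can be rewritten as
\[
\frac{\lambda-1}{\lambda+1}(\dot\xi+\xi)-\frac{2v}{\lambda+1}=(\dot\xi-\xi)-\frac{2\Theta a}{\lambda+1}.
\]
The two terms on the left are orthogonal, because $1/(\lambda+1)$ is the reproducing kernel at $\lambda=1$. The two terms on the right are orthogonal by the definition of $X$. The kernel has squared norm $1/2$, so
\[
\|\dot\xi+\xi\|^{2}+2\|v\|^{2}=\|\dot\xi-\xi\|^{2}+2\|a\|^{2}.
\]
That is, $2\Re(\dot\xi,\xi)=\|a\|^{2}-\|b\|^{2}-\|b'\|^{2}$, which implies (R1).

(b) \emph{Transfer function.} Given $s$, $\chi$ and $a$, set
\[
v\coloneqq\chi(s)+\Theta(s)a,\qquad\xi(\lambda)\coloneqq\frac{\chi(\lambda)+\Theta(\lambda)a-v}{s-\lambda}.
\]
The numerator vanishes at $\lambda=s$, so $\xi\in\mathbb{H}^{2}(U^{2})$. On $i\R$ we have $\Theta^{*}\xi=(\Theta^{*}\chi+a-\Theta^{*}v)/(s-\lambda)$. This function belongs to the Hardy space of the left half-plane: $\Theta^{*}\chi$ does because $\chi\in X$, and $\Theta^{*}$ and $1/(s-\lambda)$ extend boundedly to that half-plane. Hence $\xi\in X$. Finally $\dot\xi=s\xi-\chi\in X$, and $b=\beta(s)a$ when $\chi=0$.

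(c) \emph{Stability.} For $a=0$, step (b) gives $\mathcal{R}_{X}(s)\chi=(\chi(\lambda)-\chi(s))/(s-\lambda)$. Under the inverse Laplace transform, this is the resolvent of the left translation semigroup on $L^{2}(0,\infty;U^{2})$. So $\opT_{X}$ is unitarily equivalent to a restriction of that semigroup, which tends to zero strongly.
\end{proof}

\subsection{Asymptotic stability}\label{sub:stability}

Let a realization be given. On $H\coloneqq H_{0}\times X$, define $\opA(x,\xi)\coloneqq(Ax,\dot\xi)$. The domain of $\opA$ is the set of $(x,\xi)$ such that $x\in\dom(A)$, $(\xi,a)\in\dom_{X}$ for the incident wave $a$ of $x$, and the output $b$ of the realization equals the reflected wave of $x$.

\begin{lem}\label{lem:generation}
The operator $\opA$ generates a semigroup of contractions $\opT$, which makes $H$ an energy space.
\end{lem}

\begin{proof}
Dissipativity follows from \eqref{eq:green} and (R1). Let $s\in\Cp$. By \eqref{eq:BC}, the equation $(s-\opA)(x,\xi)=(F,\chi)$ is equivalent to
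\begin{equation}\label{eq:resolvent}
(s-A)x=F,\qquad b=\beta(s)a+C_{X}(s)\chi,\qquad\xi=\mathcal{R}_{X}(s)\chi+B(s)a.
\end{equation}
The second equation reads $u_{n}=\hat y(s)\gamma p-\sqrt2\,C_{X}(s)\chi/(1+\beta(s))$. So $x$ exists and is unique by \eqref{eq:weak}, and the Lumer--Phillips theorem applies. For $\chi=0$ we find
\begin{equation}\label{eq:resolvent0}
\mathcal{R}(s)(F,0)=(\hat W(s)F,\,B(s)\hat a(s)).
\end{equation}
By uniqueness of the Laplace transform, the first component of $\opT(t)(F,0)$ is $W(t)F$.
\end{proof}

\begin{lem}\label{lem:limit}
If the realization is stable, then $\lim_{t\to\infty}\|\opT(t)F\|^{2}=\nu_{F}^{\sing}(\R)$ for all $F\in H_{0}$.
\end{lem}

\begin{proof}
For $\chi\in X$, Plancherel's theorem and stability give
\[
\eps\int_{\R}\|\mathcal{R}_{X}(\eps+i\omega)\chi\|^{2}\,\dd\omega=2\pi\eps\int_{0}^{\infty}e^{-2\eps t}\|\opT_{X}(t)\chi\|^{2}\,\dd t\xrightarrow[\eps\downarrow0]{}0.
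\]
Apply this to $\chi=B(1)a$, with $a$ in a countable dense subset of $U$. By a diagonal extraction and \eqref{eq:B}, there is a sequence $\eps_{n}\downarrow0$ such that, for a.e. $\omega$, the operators $\sqrt{\eps_{n}}\,B(\eps_{n}+i\omega)$ tend to zero on this subset. They are uniformly bounded, so they tend to zero strongly.

By Lemma~\ref{lem:boundary}(i), $\hat W(\eps_{n}+i\omega)F$ and $\hat a(\eps_{n}+i\omega)$ converge for a.e. $\omega$. Hence \eqref{eq:resolvent0} gives $\eps_{n}\|\mathcal{R}(\eps_{n}+i\omega)F\|^{2}\to0$ a.e. From \eqref{eq:pointwise} we deduce $\|\hat w(i\omega)\|^{2}=2\pi\rho_{F}(\omega)$ a.e., and \eqref{eq:lost} concludes.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm:main}\textup{(i)}]
Assume (H1)--(H3). Take any stable realization; one exists by Lemma~\ref{lem:shift}. The set $\mathcal{M}\coloneqq\{Z\in H\mid\opT(t)Z\to0\}$ is a closed subspace, invariant under $\opT(t)$ and $\mathcal{R}(s)$. By Proposition~\ref{prop:singular}(iii) and Lemma~\ref{lem:limit}, it contains $H_{0}\times\{0\}$. It remains to treat the initial states of the wall.

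(a) Let $s\in\Cp$. By \eqref{eq:resolvent0}, $(0,B(s)\hat a(s))\in\mathcal{M}$ for every $F\in H_{0}$. As $F$ ranges over $H_{0}$, the right-hand side of \eqref{eq:weak} ranges over $V^{*}$, so $\hat p$ ranges over $V$. Thus $\hat a=(1+\hat y(s))\gamma\hat p/\sqrt2$ ranges over a dense subspace of $U$. Therefore $(0,B(s)a)\in\mathcal{M}$ for all $a\in U$.

(b) Let $\chi\in X$, and let $Q$ be the orthogonal projection onto $\mathcal{M}^{\perp}$. By \eqref{eq:resolvent} and step (a), $Q\mathcal{R}(s)(0,\chi)=Q(0,\mathcal{R}_{X}(s)\chi)$ for all $s\in\Cp$. By uniqueness of the Laplace transform, $Q\opT(t)(0,\chi)=Q(0,\opT_{X}(t)\chi)$. Split $\opT(t)(0,\chi)$ along $\mathcal{M}\oplus\mathcal{M}^{\perp}$ and apply $\opT(t')$. This gives
\[
\lim_{t'\to\infty}\|\opT(t+t')(0,\chi)\|\leq\|Q\opT(t)(0,\chi)\|\leq\|\opT_{X}(t)\chi\|.
\]
The right-hand side tends to zero as $t\to\infty$. Hence $(0,\chi)\in\mathcal{M}$, and $\mathcal{M}=H$.
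\end{proof}

\section{Consequences and examples}\label{sec:applications}

\subsection{Proofs of the corollaries}

For $s>0$, the number $1-|\beta(s)|$ lies between $\min(\hat z(s),\hat y(s))$ and twice this value. By the Julia--Carath\'eodory theorem, \eqref{eq:Z} thus holds if and only if the frequency $0$ is not lossless.

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Let $\omega\notin\Sigma\cup\{0\}$. Along some sequence $\eps_{n}\downarrow0$, $\hat y(\eps_{n}+i\omega)$ converges to a point $y\in\Cp$. By Lemma~\ref{lem:resonant}, $L(i\omega,y)$ is invertible, so $c_{F}(\eps_{n}+i\omega)$ is bounded. Now $\nu_{F}^{\sing}$ is carried by the set where $\Re c_{F}(\eps+i\omega)\to\infty$. Hence it is carried by $\Sigma\cup\{0\}$.

If $\Sigma$ is countable and (H2) holds, then $\nu_{F}^{\sing}=0$ by Lemma~\ref{lem:atoms}, and (H3) follows from Proposition~\ref{prop:singular}. If $\Sigma$ is empty and \eqref{eq:Z} holds, no frequency is lossless, so (H2) holds.
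\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By scaling, the resonant admittances of $R\Omega$ at the frequency $\omega$ form the set $\res(R\omega)$, and $\Xi$ is replaced by $R^{-1}\Xi$. Assume (H1) and \eqref{eq:Z}. In particular, $\Re\hat y(i\omega)>0$ a.e.

(a) Fix $M>0$ and compact intervals $I\subset(0,\infty)$ and $J\not\ni0$. Let $y\in\Cp$ with $|y|\leq M$. Apply Lemma~\ref{lem:boundary}(iii) to the constant admittance $y$ (Remark~\ref{rem:complex}) on the interval $\{R\omega\mid R\in I,\ \omega\in J\}$, and then Theorem~\ref{thm:cauchy}(i). We obtain $C$ and $\eta_{0}>0$, independent of $y$, such that
\[
|\{R\in I\mid\dist(y,\res(R\omega))<\eta\}|\leq C\eta\qquad(\omega\in J,\ \eta\leq\eta_{0}).
\]
This set is empty if $\Re y\geq\eta$, since $\res(R\omega)\subset i\R$. Let $S(R,\eta)$ be the measure of the set appearing in (H3) for the domain $R\Omega$. The set $\{(\omega,y)\mid y\in\res(\omega)\}$ is closed in $(\R\setminus\{0\})\times\C$, so $\dist(y,\res(\omega))$ is a Borel function of $(\omega,y)$. Fubini's theorem gives
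\[
\int_{I}\frac{S(R,\eta)}{\eta}\,\dd R\leq C\,|\{\omega\in J\mid\Re\hat y(i\omega)<\eta\}|\xrightarrow[\eta\downarrow0]{}0.
\]
By Fatou's lemma, $\liminf_{\eta\downarrow0}S(R,\eta)/\eta=0$ for a.e. $R\in I$. Countably many triples $(I,J,M)$ suffice, so (H3) holds on $R\Omega$ for a.e. $R>0$.

(b) Since $|\beta(i\omega)|<1$ a.e., the lossless frequencies form a null set, and this set does not contain $0$. As $\Xi$ is countable, for a.e. $R$ no point of $R^{-1}\Xi$ is lossless. For a.e. $R$, Proposition~\ref{prop:singular}(ii) and Lemma~\ref{lem:atoms} then show that all the spectral measures of $R\Omega$ are absolutely continuous. Hence (H2) holds as well, and Theorem~\ref{thm:main}(i) applies.

(c) Condition (H1) is necessary by Theorem~\ref{thm:main}. If \eqref{eq:Z} fails, then $0$ is lossless, with $\beta_{0}=\pm1$ because $\beta$ is real on $(0,\infty)$. When $\Gamma=\partial\Omega$, a constant pressure is an undamped mode if $\beta_{0}=1$, and a constant velocity is one if $\beta_{0}=-1$.
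\end{proof}

\subsection{Examples}

\begin{example}[Gaussian kernel]\label{ex:gauss}
Let $z(t)=e^{-t^{2}}$ for $t>0$. The function $\hat z$ is entire and bounded on $\Cp$, and
\[
\Re\hat z(i\omega)=\tfrac{\sqrt{\pi}}{2}\,e^{-\omega^{2}/4}>0.
\]
So $\hat z$ is positive-real and has no singularity at all. Moreover $\Sigma=\emptyset$ and \eqref{eq:Z} holds, but (H1) fails. On every domain, the acoustic energy tends to zero. Yet in every energy space the total energy of a solution issued from $H_{0}$ is constant: all of it ends up stored in the wall. This disproves the conjecture of \cite{mhm}.
\end{example}

\begin{example}[Delay, derivative and diffusive terms]
The impedances of \cite{mhm} have the form
\[
\hat z(s)=z_{0}+z_{\tau}e^{-\tau s}+z_{1}s+\int_{0}^{\infty}\frac{\dd\mu_{1}(\xi)}{s+\xi}+\int_{0}^{\infty}\frac{s\,\dd\mu_{2}(\xi)}{s+\xi},
\]
where $z_{0}\geq|z_{\tau}|$, $\tau>0$, $z_{1}\geq0$, and the $\mu_{j}$ are positive measures on $(0,\infty)$ with $\int(1+\xi)^{-1}\dd\mu_{j}<\infty$. Suppose that $z_{0}>|z_{\tau}|$, or $\mu_{1}\neq0$, or $\int\xi^{-1}\dd\mu_{2}=\infty$. Then \eqref{eq:Z} holds, $\hat z$ is continuous up to $i\R\setminus\{0\}$, and $\Re\hat z(i\omega)\geq c\,\omega^{2}(1+\omega^{2})^{-2}$. By Corollary~\ref{cor:countable}, the problem is asymptotically stable for every $\Omega$ and every splitting of the boundary.

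The borderline delay $\hat z(s)=1+e^{-\tau s}$ behaves differently. It satisfies (H1) and \eqref{eq:Z}, and $\Sigma$ consists of the odd multiples of $\pi/\tau$, which are lossless with $\beta_{0}=-1$. If $\Omega$ is a ball and $\Gamma=\partial\Omega$, stability holds if and only if none of them is a Dirichlet eigenfrequency. This restriction has to be added in \cite[\S~3]{mhm} (arXiv version), where $z_{0}=|z_{\tau}|$ is allowed although the Laplace-domain theorem used there requires $\Re\hat z(i\omega)>0$. Instabilities of this kind were found in \cite{nicaisepignotti}.
\end{example}

\begin{example}[The two families left open in \cite{mhm}]
The first family consists of the positive-real functions
\[
\hat z(s)=z_{0}+z_{\tau}e^{-\tau s}+z_{1}s+\int_{0}^{\infty}\frac{\mu(\xi)}{s+\xi}\,\dd\xi,\qquad\int_{0}^{\infty}\frac{|\mu(\xi)|}{1+\xi}\,\dd\xi<\infty,
\]
where the smooth weight $\mu$ changes sign. Suppose that $z_{0}>|z_{\tau}|$ and that $\liminf_{\omega\to0}\Re\hat z(i\omega)>0$. Then $\Re\hat z(i\omega)$ is bounded away from zero near $0$ and near $\infty$, and it is real analytic for $\omega\neq0$. It thus has finitely many zeros, each of finite order, and they form the set $\Sigma$. Hence (H1) holds. So does \eqref{eq:Z}: $s\hat z(s)\to0$ by dominated convergence, and $\liminf_{s\downarrow0}\Re\hat z(s)>0$ because $\Re\hat z$ dominates the Poisson integral of its boundary values. Stability therefore holds if and only if no zero of $\Re\hat z(i\omega)$ carries an undamped mode. In particular it holds on every domain if there is no zero.

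Some hypothesis of this kind is needed. Take $z_{0}=z_{\tau}=0$, $z_{1}>0$ and
\[
\mu(\xi)=\frac{2}{\pi}\,\frac{\sin\xi+\xi\cos\xi}{1+\xi^{2}}.
\]
The residue theorem gives, for $\omega>0$,
\[
\Re\hat z(i\omega)=\frac{1}{\pi}\,\Im\int_{\R}\frac{\xi e^{i\xi}}{(1-i\xi)(\xi^{2}+\omega^{2})}\,\dd\xi=\frac{e^{-\omega}}{1+\omega}.
\]
Since $\int_{0}^{\infty}\xi^{-1}|\mu|\,\dd\xi<\infty$, the function $\hat z(s)-z_{1}s$ is bounded on $\Cp$, so $\hat z$ is positive-real. Condition (H1) fails, and no energy space is asymptotically stable.

The second family consists of the positive-real functions $\hat z(s)=z_{0}+z_{\tau}e^{-\tau s}/\sqrt{s}$ with $z_{\tau},\tau>0$. Here
\[
\Re\hat z(i\omega)=z_{0}+z_{\tau}|\omega|^{-1/2}\cos(\tau|\omega|+\pi/4),
\]
and $z_{0}$ must be at least some threshold $z_{*}>0$. The argument used for the first family applies. If $z_{0}>z_{*}$, stability holds on every domain. If $z_{0}=z_{*}$, it holds if and only if no zero of $\Re\hat z(i\omega)$ carries an undamped mode. The Lyapunov functional sought in \cite{mhm} is provided, for a different realization, by Lemma~\ref{lem:shift}.
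\end{example}

\begin{example}[Instability without modes]\label{ex:sc}
Let $\Omega=(0,1)$, $\Gamma=\{1\}$ and $\Gamma_{N}=\{0\}$. Let $\sigma$ be a singular probability measure on the unit circle that has no atom, is invariant under conjugation, and whose support avoids $-1$. Define $\varphi$ on the unit disk by
\[
\frac{1+\varphi(\zeta)}{1-\varphi(\zeta)}=\frac12+\frac12\int\frac{\zeta'+\zeta}{\zeta'-\zeta}\,\dd\sigma(\zeta').
\]
Then $|\varphi|<1$ and $\varphi(0)=0$. By the Schwarz lemma, $\beta(s)\coloneqq\varphi(\zeta)/\zeta$ with $\zeta=e^{-2s}$ is the reflection coefficient of a positive-real impedance. On $i\R$ we have $1-|\beta|^{2}=\frac12|1-\varphi|^{2}$ a.e., so (H1) holds.

The solutions of $Ax=i\omega x$ are the multiples of the standing wave with pressure $\cos(\omega\,\cdot)$ and velocity $-i\sin(\omega\,\cdot)$. They satisfy $b=e^{2i\omega}a$. An undamped mode would thus require $\varphi(e^{-2(\eps+i\omega)})=1+O(\eps)$, which forces $\sigma$ to have an atom. So (H2) holds.

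Finally, $\res(\omega)=\{-i\tan\omega\}$ when $\cos\omega\neq0$, and
\[
\hat y(i\omega)+i\tan\omega=\frac{2\zeta(1-\varphi)}{(\zeta+\varphi)(1+\zeta)},\qquad\zeta=e^{-2i\omega}.
\]
Choose a compact interval $J\subset(\pi/2,3\pi/2)$ whose interior covers the support of $\sigma$ under $\omega\mapsto\zeta$. On $J$, the function $(1+\varphi)/(1-\varphi)$ differs by a bounded function from the Cauchy transform of a nonzero positive singular measure carried by the interior of $J$. By Theorem~\ref{thm:cauchy}(iii), the set $\{\omega\in J\mid|1-\varphi|<\eta\}$ has measure at least $c\eta$ for small $\eta$. On this set, $\delta\leq C\eta$ and $\hat y$ is bounded. Hence (H3) fails.
\end{example}

\begin{rem}
None of the three conditions follows from the other two. Only (H1) fails in Example~\ref{ex:gauss}, and only (H3) fails in Example~\ref{ex:sc}. For $\hat z(s)=1+1/s$ and $\Gamma=\partial\Omega$, only (H2) fails: $\Sigma$ is empty, so the singular parts are carried by $\{0\}$ and Proposition~\ref{prop:singular}(i) applies.
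\end{rem}

\section{Conclusions and perspectives}

Theorem~\ref{thm:main} decides the asymptotic stability of \eqref{eq:problem} for every positive-real impedance. The relevant property of the wall is not the absence of singularities on $i\R$ but Szeg\H{o}'s condition, which determines whether absorbed energy can be dissipated at all. The geometry enters only through (H2) and (H3). Under (H1) and \eqref{eq:Z}, these hold for almost every size of the cavity.

Three questions are not treated here. First, (H3) is shown to be sufficient, together with (H2), for the decay of the acoustic energy alone, but it is not claimed to be necessary, since the Fourier transform of a singular measure may tend to zero. Second, we give no rate of decay; it would be of interest to combine the realization of Lemma~\ref{lem:shift} with the methods of \cite{stahn,nps}. Third, for an impedance that varies along $\Gamma$, the small-divisor condition no longer reduces to a distance in the complex plane, and its correct form remains to be found.

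\appendix

\section{Classical results}\label{app}

\subsection{Traces and eigenvalues}

On a bounded Lipschitz domain, we have
\begin{equation}\label{eq:tools}
\|\gamma p\|_{U}^{2}\leq C\|p\|\,\|p\|_{V}\quad(p\in V),\qquad1+\kappa_{k}\geq c\,k^{2/d}\quad(k\geq1).
\end{equation}
The first inequality follows from \cite[Thm.~1.5.1.10]{grisvard}. The second follows from Weyl's law for the Neumann Laplacian \cite{netrusov} and the min-max principle.

\subsection{Analytic functions on the half-plane}

The following facts can be found in \cite{garnett,rosenblum,sarason}.
\begin{itemize}
\item If $q\not\equiv0$ is analytic on $\Cp$ and is bounded, or belongs to $\mathbb{H}^{2}(\C)$, or has a nonnegative real part, then $q(i\omega)$ exists a.e. and $\log|q(i\omega)|$ is Poisson integrable. Functions of $\mathbb{H}^{2}(Y)$ converge in norm to their boundary values a.e.
\item A bounded nonnegative function with a Poisson integrable logarithm is the boundary modulus of a bounded analytic function on $\Cp$.
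\item (Julia--Carath\'eodory) If $\beta$ is analytic with $|\beta|<1$ on $\Cp$ and $\liminf_{\eps\downarrow0}(1-|\beta(\eps+i\omega)|)/\eps<\infty$, then $\beta(\eps+i\omega)=\beta_{0}+O(\eps)$ for some $\beta_{0}$ with $|\beta_{0}|=1$.
\item If $q$ is the Cauchy transform of a finite positive measure $\nu$, then $\pi^{-1}\Re q(i\omega)$ is the density of the absolutely continuous part of $\nu$, and $\Re q(\eps+i\omega)\to\infty$ for $\nu^{\sing}$-a.e. $\omega$.
\end{itemize}

\begin{thm}[Herglotz--Nevanlinna, Naimark; see \cite{akhiezer,figotinschenker}]\label{thm:naimark}
Let $\hat W$ be an analytic function on $\Cp$ whose values are bounded operators on a Hilbert space $H_{0}$. Assume that $\Re(\hat W(s)F,F)\geq0$ for all $s$ and $F$, and that $s\hat W(s)\to I$ weakly as $s\to+\infty$. Then $\hat W(s)=P(s-i\Lambda)^{-1}|_{H_{0}}$, where $\Lambda$ is self-adjoint on a Hilbert space containing $H_{0}$ and $P$ is the orthogonal projection onto $H_{0}$.
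\end{thm}

\subsection{Level sets of Cauchy transforms}

\begin{thm}[Kolmogorov, Loomis, Poltoratski]\label{thm:cauchy}
Let $\nu$ be a complex measure on $\R$ with total variation $\|\nu\|$, and let $q(s)\coloneqq\int(s-i\omega)^{-1}\dd\nu(\omega)$. Let $J$ be a compact interval, with interior $J^{\circ}$. Then $q(i\omega)$ exists a.e., and:
\begin{itemize}
\item[\textup{(i)}] $|\{\omega\in\R\mid|q(i\omega)|>r\}|\leq C\|\nu\|/r$ for all $r>0$, with an absolute constant $C$;
\item[\textup{(ii)}] if $|\nu^{\sing}|(J)=0$, then $r\,|\{\omega\in J\mid|q(i\omega)|>r\}|\to0$ as $r\to\infty$;
\item[\textup{(iii)}] if $\nu\geq0$, then $\liminf_{r\to\infty}r\,|\{\omega\in J\mid|q(i\omega)|>r\}|\geq2\nu^{\sing}(J^{\circ})$.
\end{itemize}
\end{thm}

\begin{proof}
By the Jordan decomposition, we may assume $\nu\geq0$. Then $\Re q(i\omega)$ is integrable, so its level sets have measure at most $\pi\|\nu\|/r$ and $o(1/r)$. Up to a constant factor, $\Im q(i\omega)$ is the Hilbert transform of $\nu$. Claim (i) thus follows from \cite[Eq.~(1.4)]{psz}. Claims (ii) and (iii) follow from the weak-$*$ convergence of $\frac{r}{2}\mathbf{1}_{\{|\Im q(i\omega)|\geq r\}}\,\dd\omega$ to $\nu^{\sing}$; see \cite{poltoratski} and \cite[Eq.~(5.4)]{psz}.
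\end{proof}

\end{document}
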